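\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\subset}{\subseteq}
\numberwithin{equation}{section}

\title[An elementary construction of semigroup models]{An elementary construction of semigroup models for iteration in the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christodoulou and Zarvalis proved that a fixed-point-free holomorphic self-map $f$ of the disc embeds into a continuous semigroup on a fundamental domain, and that the semigroup shares the asymptotic behaviour of $f$. We give a short proof. If $h$ is the Koenigs function, our domain is the set on which $f$ agrees with the time-one map of the vector field $1/h'$. The Schwarz Lemma and Koebe's estimates show that it contains the tip of every Stolz angle at the Denjoy--Wolff point, whatever the type of $f$. We also give direct proofs of the applications to slopes and to rates of convergence, and obtain the sharp rate $n^{-1/2}$ with no assumption on the Koenigs domain.
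\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A holomorphic self-map $f$ of the unit disc $\D$ without fixed points is called \emph{non-elliptic}. Its iterates $f^n$ converge to a point $\tau\in\partial\D$, the \emph{Denjoy--Wolff point} of $f$. Questions about the direction and the speed of this convergence are usually easier for continuous semigroups \cite{BCD}, so it is useful to interpolate the orbits of $f$ by the trajectories of a semigroup. Bracci and Roth \cite{BR} did this for univalent maps, and Christodoulou and Zarvalis \cite{CZ} for all non-elliptic maps. The purpose of this article is to give an elementary proof of the theorems of \cite{CZ}.

We need some terminology. A set $A\subset\D$ is \emph{invariant} if $f(A)\subset A$, and \emph{absorbing} if, in addition, every orbit of $f$ enters it. A \emph{fundamental domain} is a simply connected absorbing domain on which $f$ is univalent. A domain $D\subset\C$ is \emph{starlike at infinity} if $D+t\subset D$ for all $t\geq0$. By the work of Valiron \cite{Valiron}, Pommerenke \cite{Pom}, Baker and Pommerenke \cite{BP} and Cowen \cite{Cowen}, $f$ has a \emph{Koenigs function} $h\colon\D\to\C$, a distinguished solution of $h\circ f=h+1$ whose definition is recalled in Section~\ref{sec:prelim}. Its image $\Omega=h(\D)$ is the \emph{Koenigs domain}, and
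\[
S:=\bigcup_{n\in\N}(\Omega-n)
\]
is a horizontal strip, a horizontal half-plane or $\C$. These three cases are the \emph{types} of $f$: \emph{hyperbolic}, \emph{parabolic of positive hyperbolic step} and \emph{parabolic of zero hyperbolic step}. We write $\lambda_D$ and $d_D$ for the hyperbolic density and distance of a domain $D$.

The main result is the following.

\begin{mainthm}\label{thm:A}
Let $f\colon\D\to\D$ be non-elliptic, with Denjoy--Wolff point $\tau$ and Koenigs function $h$. Then $f$ has a fundamental domain $V$ on which $h$ is univalent, such that $h(V)$ is starlike at infinity and
\begin{equation}\label{eq:base}
\bigcup_{t\geq0}\bigl(h(V)-t\bigr)=\bigcup_{n\in\N}(\Omega-n).
\end{equation}
Moreover, if $z_n\to\tau$ non-tangentially, then $z_n\in V$ for all large $n$ and
\begin{equation}\label{eq:ratio}
\lim_{n\to+\infty}\frac{\lambda_\D(z_n)}{\lambda_V(z_n)}=1.
\end{equation}
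\end{mainthm}

This is \cite[Theorem A]{CZ}, except that the last assertion is made there only for hyperbolic maps and for parabolic maps of zero step. The maps
\begin{equation}\label{eq:semigroup}
\phi_t(z)=(h|_V)^{-1}\bigl(h(z)+t\bigr),\qquad z\in V,\ t\geq0,
\end{equation}
form a continuous semigroup in $V$, the \emph{semigroup-fication} of $f$. Its type is read off from the left-hand side of \eqref{eq:base}, just as the type of $f$ is read off from $S$.

\begin{mainthm}[{\cite[Theorem B]{CZ}}]\label{thm:B}
In this setting, for every $z\in V$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\phi_n(z)=f^n(z)$ for all $n\in\N$;
\item the semigroup $(\phi_t)$ is of the same type as $f$;
\item $\phi_t(z)\to\tau$ as $t\to+\infty$;
\item the convergence in \textup{(c)} is non-tangential if and only if that of $\{f^n(z)\}$ is.
\end{enumerate}
\end{mainthm}

The proof of Theorem~\ref{thm:A} in \cite{CZ} shrinks the disc twice. It starts from a fundamental domain that is already known to contain the tips of the Stolz angles at $\tau$, by theorems of Cowen \cite{Cowen} and of Contreras, D\'iaz-Madrigal and Pommerenke \cite{CDP}. It then cuts this domain down to one whose image is starlike at infinity. In the parabolic case, the tips survive the second step by \cite[Theorem 9.2]{BR}, which rests on Gromov hyperbolicity. The two steps are joined by a theory of internally tangent domains, developed with prime ends in \cite[Section 5]{CZ}.

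We use none of these results. Instead we let $(\phi_t)$ be the local flow of the vector field $1/h'$ and put
\[
V=\{z:\ \phi_1(z)=f(z)\}.
\]
The first half of Theorem~\ref{thm:A} then comes from the uniqueness theorem for differential equations. The advantage of this domain is that a point can be shown to belong to it by using \emph{any} local inverse of $h$. In particular, Koebe's estimates show that $V$ contains every point that $f$ moves by a small hyperbolic distance, which settles both parabolic types at once. The hyperbolic type needs only the Schwarz--Pick Lemma.

Several ingredients have earlier sources. The field $1/h'$ is the usual expression for the generator of a semigroup; see \cite{CDG2} for a recent use in the embedding problem on the whole disc. The univalence of $h$ on the set of points with small displacement is due to Contreras, D\'iaz-Madrigal and Pommerenke \cite[Theorem 5.1]{CDP}, who have a better constant; see also \cite[Section 2]{CDG1}, where hyperbolic discs are placed inside that set as we do below. We prove the form we need in a few lines. Sliding compact subsets of $S$ to the right is a device of \cite[Section 7]{BR}. The deduction of \eqref{eq:ratio} from an inclusion of hyperbolic discs, and that of Theorem~\ref{thm:B} from a bound on the speed of trajectories, follow \cite{CZ}.

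We next turn to the two applications in \cite{CZ}. The \emph{slope} of a sequence or curve tending to $\tau$ is the cluster set of $\arg(1-\overline\tau z)$ along it. A curve $\eta\colon[0,+\infty)\to\D$ is a \emph{quasi-geodesic} if there are $A\geq1$ and $B\geq0$ such that the hyperbolic length of each arc $\eta|_{[s,t]}$ is at most $A\,d_\D(\eta(s),\eta(t))+B$.

\begin{mainthm}[{\cite[Theorem C]{CZ}}]\label{thm:C}
Given $z\in\D$, choose $n_0$ with $f^{n_0}(z)\in V$ and put $\eta(t)=\phi_t(f^{n_0}(z))$, $t\geq0$. Then $\eta$ is a Lipschitz curve tending to $\tau$, and
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\eta(n-n_0)=f^n(z)$ for $n\geq n_0$;
\item the trace of $\eta$ is invariant under $f$;
\item $\eta$ and $\{f^n(z)\}$ have the same slope.
\end{enumerate}
The curve $\eta$ is a quasi-geodesic precisely when $f^n(z)\to\tau$ non-tangentially.
\end{mainthm}

In \cite{CZ} the last assertion is transferred from the corresponding theorem for semigroups \cite{BCDGZ}. We prove it by averaging $f(z)-z$ along the orbit in the half-plane. The same function gives the rate of convergence.

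\begin{mainthm}\label{thm:D}
For every non-elliptic $f\colon\D\to\D$ and every $z\in\D$ there is $c>0$ such that, for all $n\geq1$,
\[
|f^n(z)-\tau|\leq\frac{c}{\sqrt n}\qquad\text{and}\qquad d_\D(z,f^n(z))\geq\frac14\log n-c.
\]
\end{mainthm}

The second inequality is proved in \cite[Theorem D]{CZ} with $1/(4+\varepsilon)$ in place of $1/4$ and under the assumption $\Omega\neq\C$. The first is proved in \cite[Section 8]{CZ} when $\partial\Omega$ has positive logarithmic capacity. For semigroups, see \cite[Theorem 16.3.3]{BCD}.

\subsection*{Structure of the article}
Section~\ref{sec:prelim} lists the classical facts that we use. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:domain}, and Theorem~\ref{thm:C} in Section~\ref{sec:slope}. The proof of Theorem~\ref{thm:D}, in Section~\ref{sec:rates}, depends only on Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

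\subsection{Hyperbolic geometry}
We normalise $\lambda_\D(z)=1/(1-|z|^2)$, so that $\lambda_\H(z)=1/(2\Re z)$ in the right half-plane $\H$. In either model, $d$ denotes the hyperbolic distance, $\Delta(z,R)$ the open hyperbolic disc, and $\rho=\tanh d$ the pseudo-hyperbolic distance, which is also a metric. Hyperbolic discs are Euclidean discs, hence convex.

The map $T(z)=(\tau+z)/(\tau-z)$ carries $\D$ onto $\H$ and $\tau$ to $\infty$, and
\begin{equation}\label{eq:cayley}
1-\overline\tau z=\frac{2}{T(z)+1}.
\end{equation}
When we \emph{work in $\H$}, we transport all objects by $T$ and keep their names. Non-tangential convergence then means that $z\to\infty$ with $|z|/\Re z$ bounded. If $z,w\in\H$ and $d(z,w)\leq R$, then $|w-z|\leq(e^{2R}-1)\Re z$, and so
\begin{equation}\label{eq:harnack}
\Re w\leq e^{2R}\Re z,\qquad |w|\leq e^{2R}|z|.
\end{equation}
Thus convergence to $\tau$, and non-tangential convergence to $\tau$, are preserved when the terms of a sequence are moved by a bounded hyperbolic distance.

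A holomorphic function $q$ on $\H$ with $\Re q\geq0$ is either an imaginary constant or a self-map of $\H$. The Schwarz--Pick Lemma and \eqref{eq:harnack} therefore give
\begin{equation}\label{eq:SP}
|q'(z)|\leq\frac{\Re q(z)}{\Re z},\qquad \Re q(w)\leq e^{2d(z,w)}\Re q(z),\qquad |q(w)|\leq e^{2d(z,w)}|q(z)|.
\end{equation}

We shall also use Koebe's growth and one-quarter theorems \cite[Section 1.3]{PomBook}: if $g$ is univalent in $\D$ and $g(0)=0$, then $|g(\zeta)|\leq|g'(0)|\,|\zeta|/(1-|\zeta|)^2$, and $g(\D)$ contains the disc $\{|w|<|g'(0)|/4\}$.

\subsection{Iteration in the unit disc}
For the rest of the article, $f$ is a fixed non-elliptic map. In $\H$, the Julia--Wolff--Carath\'eodory Theorem provides a number $\mu=1/f'(\tau)\geq1$ such that
\begin{equation}\label{eq:JWC}
\Re f(z)\geq\mu\Re z\quad(z\in\H),\qquad \angle\lim_{z\to\infty}\frac{f(z)}z=\mu .
\end{equation}
In this model we write $p(z)=f(z)-z$. Then $p$ has no zeros, $\Re p\geq0$, and
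\begin{equation}\label{eq:step}
\rho(z,f(z))=\frac{|p(z)|}{|f(z)+\overline z|}\leq\frac{|p(z)|}{\Re z}.
\end{equation}

The Koenigs function is the intertwining map of the canonical model of $f$ (\cite{Cowen}, \cite[Theorem 4.6.8]{Abate}). That is, it is a holomorphic function $h\colon\D\to\C$ such that
\begin{enumerate}[label=(K\arabic*)]
\item $h\circ f=h+1$;
\item $S=\bigcup_n(h(\D)-n)$ is a horizontal strip, a horizontal half-plane or $\C$;
\item $h$ is injective on some absorbing domain $U$.
\end{enumerate}
It is unique up to an additive constant, and $S$ is a strip if and only if $\mu>1$. Condition (K3) is what distinguishes $h$ from other solutions of (K1), such as $h+\sin2\pi h$. We assume nothing about the shape of $U$ or its position near $\tau$.

\begin{lm}\label{lm:inj}
If $f$ is injective on an invariant set $A$, then so is $h$.
\end{lm}

\begin{proof}
Let $z,w\in A$ and $h(z)=h(w)$. For large $n$, the points $f^n(z)$ and $f^n(w)$ lie in $U$ and have the same image under $h$, so they coincide. Since $f^n$ is injective on $A$, we get $z=w$.
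\end{proof}

\section{The fundamental domain and its semigroup}\label{sec:domain}

\subsection{The construction}
On the open set $G=\{z\in\D:h'(z)\neq0\}$ consider the differential equation
\begin{equation}\label{eq:ode}
\gamma'(t)=\frac1{h'(\gamma(t))},
\end{equation}
and let $\phi_t$ be its local flow. Each $\phi_t$ is defined on an open subset of $G$, where it is continuous and injective and satisfies $h\circ\phi_t=h+t$. Differentiating (K1) gives $h'(f(z))f'(z)=h'(z)$. Hence $f(G)\subset G$, and $f$ maps solutions of \eqref{eq:ode} to solutions. Define
\[
V:=\{z\in G:\ \phi_1(z)\text{ is defined and equals }f(z)\}.
\]

\begin{lm}\label{lm:test}
Suppose that $h$ is univalent on an open set $B$ containing $z$ and $f(z)$, and that $h(z)+[0,1]\subset h(B)$. Then $z\in V$.
\end{lm}

\begin{proof}
The curve $t\mapsto(h|_B)^{-1}(h(z)+t)$, $0\leq t\leq1$, solves \eqref{eq:ode} and joins $z$ to $f(z)$.
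\end{proof}

\begin{prop}\label{prop:V}
The set $V$ is a fundamental domain on which $h$ is univalent, $h(V)$ is starlike at infinity, and \eqref{eq:base} and \eqref{eq:semigroup} hold. Moreover, if $K\subset S$ is compact, then $K+n\subset h(V)$ for all large $n$.
\end{prop}

\begin{proof}
\emph{Openness.} Let $z\in V$, and take a neighbourhood of $f(z)\in G$ on which $h$ is injective. For $w$ close to $z$, both $\phi_1(w)$ and $f(w)$ lie in this neighbourhood, and $h$ maps both to $h(w)+1$. So $w\in V$.

\emph{Invariance and univalence.} Let $z\in V$ and $\gamma(t)=\phi_t(z)$, $0\leq t\leq1$. The arcs $\gamma, f\circ\gamma, f^2\circ\gamma,\dots$ solve \eqref{eq:ode}, and each starts where the previous one ends. Thus $\phi_t(z)$ exists for all $t\geq0$ and $\phi_{t+1}(z)=f(\phi_t(z))$, which says that $\phi_t(z)\in V$. It follows that $V$ is invariant and that $h(V)+t\subset h(V)$. As $f=\phi_1$ is injective on $V$, so is $h$, by Lemma~\ref{lm:inj}. This also gives \eqref{eq:semigroup}.

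\emph{Absorption.} Since $U$ is absorbing, the open sets $h(U)-n$ increase with $n$ and cover $S$. If $K\subset S$ is compact, then so is $K+[0,1]\subset S$, whence $K+[0,1]+n\subset h(U)$ for all large $n$. For such $n$, Lemma~\ref{lm:test} with $B=U$ shows that every point of $U$ with image in $K+n$ belongs to $V$. In particular $K+n\subset h(V)$. Since $h(V)\subset S$, this yields \eqref{eq:base}. The choice $K=\{h(z)\}$ shows that $f^n(z)\in V$ for large $n$, for every $z\in\D$.

\emph{Simple connectivity.} The convex hull of a compact set $E\subset h(V)$ is a compact subset of $S$. So $E$ can be slid to the right, inside $h(V)$, until its convex hull lies in $h(V)$. Taking for $E$ a pair of points, and then a loop, we see that $h(V)$ is connected and simply connected. The same is therefore true of $V$.
\end{proof}

\subsection{Points of small displacement}
The next two lemmas are unaffected by conjugating $f$ with an automorphism of $\D$.

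\begin{lm}[cf.\ {\cite[Theorem 5.1]{CDP}}]\label{lm:W}
The function $h$ is injective on the set $W=\{z\in\D:\rho(z,f(z))<1/4\}$.
\end{lm}

\begin{proof}
The set $W$ is invariant by the Schwarz--Pick Lemma, so by Lemma~\ref{lm:inj} it is enough to show that $f$ is injective on $W$. Suppose that $f(z)=f(w)$ for distinct $z,w\in W$. After a conjugation the common value is $0$, so that $|z|,|w|<1/4$. By the Schwarz Lemma, for $|\zeta|\leq1/2$,
\[
|f(\zeta)|\leq\rho(\zeta,z)\,\rho(\zeta,w)\leq\left(\frac{1/2+1/4}{1+1/8}\right)^2=\frac49<\frac12 .
\]
Thus the disc $\{|\zeta|\leq1/2\}$ is invariant, although all orbits tend to $\partial\D$.
\end{proof}

\begin{lm}\label{lm:small}
If $\rho(z,f(z))\leq1/60$, then $z\in V$ and $\lambda_\D(z)\leq2\rho(z,f(z))\,|h'(z)|$.
\end{lm}

\begin{proof}
We may assume that $z=0$. The disc $B=\{|w|<1/10\}$ lies in $W$, because for $w\in B$
\[
\rho(w,f(w))\leq|w|+|f(0)|+\rho(f(0),f(w))<\tfrac15+\tfrac1{60}<\tfrac14 .
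\]
So $g(\zeta)=h(\zeta/10)-h(0)$ is univalent in $\D$. It takes the value $1$ at the point $10f(0)$, whose modulus $r$ is at most $1/6$. The growth theorem gives
\[
1\leq\tfrac{36}{25}\,r\,|g'(0)|=\tfrac{36}{25}\,|f(0)|\,|h'(0)|.
\]
This proves the stated inequality and shows that $|g'(0)|\geq25/6>4$. By the one-quarter theorem $[0,1]\subset g(\D)$, and Lemma~\ref{lm:test} gives $0\in V$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:V}, only the last assertion remains. We work in $\H$. Let $z_k\to\infty$ non-tangentially. We first show that $z_k\in V$ for large $k$.

If $\mu=1$, then $\rho(z_k,f(z_k))\to0$ by \eqref{eq:JWC} and \eqref{eq:step}, and Lemma~\ref{lm:small} applies.

Let $\mu>1$, so that $S$ is a strip. Fix $a_0\in V$, and put $a_n=f^n(a_0)$ and $x_n=\Re a_n$. Since $d(a_n,a_{n+1})\leq d(a_0,a_1)$, we have $|a_{n+1}-a_n|\leq Cx_n$ for some constant $C$. Together with $x_{n+1}\geq\mu x_n$, this gives
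\begin{equation}\label{eq:hyporbit}
|a_n|\leq|a_0|+C\sum_{j<n}x_j\leq C'x_n .
\end{equation}
For large $k$ choose $n=n(k)$ with $x_n\leq\Re z_k<x_{n+1}\leq(1+C)x_n$. Then $n(k)\to+\infty$, and the points $z_k/x_n$ and $a_n/x_n$ stay in a compact subset of $\H$. Hence $z_k\in\Delta(a_{n(k)},R)$ for some $R$ independent of $k$.

It now suffices to show that $\Delta:=\Delta(a_n,R)\subset V$ for large $n$. Let $K$ be the closed hyperbolic disc of $S$ with centre $h(a_0)$ and radius $R$. For large $n$ we have $K+n\subset h(V)$, so $E=(h|_V)^{-1}(K+n)$ is a compact subset of $V$. The Schwarz--Pick Lemma for $h\colon\H\to S$ gives $h(\Delta)\subset K+n$. Therefore $\Delta\cap V=\Delta\cap E$. This set is both open and closed in $\Delta$ and contains $a_n$, so it is all of $\Delta$.

Thus, for every type, each non-tangential sequence is eventually in $V$. Now fix any $R>0$. Then $\Delta(z_k,R)\subset V$ for large $k$, since otherwise points of $\Delta(z_k,R)\setminus V$ would form a non-tangential sequence outside $V$. Consequently
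\[
\lambda_\H(z_k)\leq\lambda_V(z_k)\leq\lambda_{\Delta(z_k,R)}(z_k)=\frac{\lambda_\H(z_k)}{\tanh R}
\]
for large $k$. As $R$ is arbitrary, \eqref{eq:ratio} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (a) holds by the definition and invariance of $V$, and (b) is \eqref{eq:base}. Let $z\in V$ and $\eta(t)=\phi_t(z)$. If $h(V)$ contains the Euclidean disc of radius $\delta$ about $h(z)$, then it contains the disc of radius $\delta$ about $h(z)+t$ for each $t\geq0$. The Schwarz--Pick Lemma for $(h|_V)^{-1}$ on that disc gives
\begin{equation}\label{eq:speed}
\lambda_\D(\eta(t))\,|\eta'(t)|\leq1/\delta,\qquad t\geq0.
\end{equation}
Hence $d(\phi_t(z),f^{\lfloor t\rfloor}(z))\leq1/\delta$, which implies (c) and (d).
\end{proof}

\begin{rem}
Let $V'$ be any other domain with the properties in the first half of Theorem~\ref{thm:A}, for instance the one constructed in \cite{CZ}. Lemma~\ref{lm:test} with $B=V'$ shows that $V'\subset V$, and the semigroup of $V'$ is the restriction of $(\phi_t)$. So $V$ is the largest such domain, and Theorems~\ref{thm:B} and~\ref{thm:C} hold for $V'$ as well.
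\end{rem}

\section{Orbits and trajectories}\label{sec:slope}

In this section and the next, $C$ denotes positive constants that depend only on $f$ and the starting point, and that may change from line to line. We first record that a non-tangential orbit moves to the right at a definite angle.

\begin{lm}\label{lm:angle}
In $\H$, let $a_n=f^n(a_0)$ tend to $\infty$ non-tangentially. Then $|p(a_k)|\leq C\Re p(a_k)$ for all $k$.
\end{lm}

\begin{proof}
Write $x_n=\Re a_n$ and choose $M\geq1$ with $|\Im a_n|\leq Mx_n$ for all $n$. The function $p$ is not an imaginary constant, so it maps $\H$ into $\H$. Fix $k$, and let $m>k$ be the first index with $|a_m-a_k|>4Mx_k$. For $k\leq j<m$ the segment $[a_k,a_j]$ lies in $\{\Re z\geq x_k\}$, so $d(a_k,a_j)\leq2M$. The points $p(a_j)$ therefore lie in the closed hyperbolic disc of radius $2M$ about $p(a_k)$. By convexity, so does their mean $v=(a_m-a_k)/(m-k)$. On the other hand,
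\[
|a_m-a_k|\leq(x_m-x_k)+M(x_m+x_k)\leq(M+1)(x_m-x_k)+\tfrac12|a_m-a_k|,
\]
so $|v|\leq2(M+1)\Re v$. By \eqref{eq:harnack}, $|p(a_k)|\leq2(M+1)e^{8M}\Re p(a_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The curve $\eta$ is Lipschitz by \eqref{eq:speed}, since $\lambda_\D\geq1$. It tends to $\tau$ by Theorem~\ref{thm:B}, and (a) and (b) follow from $f(\eta(t))=\eta(t+1)$. From now on we work in $\H$, and write $a_n=\eta(n)$ and $x_n=\Re a_n$. We have
\begin{equation}\label{eq:speed2}
|\eta'(t)|\leq C\min\{\Re\eta(t),\,|p(\eta(t))|\}.
\end{equation}
Indeed, the first bound is \eqref{eq:speed}. In view of \eqref{eq:step}, the second follows from Lemma~\ref{lm:small} when $\rho(\eta(t),f(\eta(t)))\leq1/60$, and from the first bound otherwise.

\emph{The slope.} By \eqref{eq:cayley}, part (c) will follow once we show that
\begin{equation}\label{eq:rescale}
\eta(n+t)/\eta(n)\longrightarrow\mu^t\quad\text{as $n\to+\infty$, uniformly for }t\in[0,1].
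\end{equation}
Suppose that $\mu=1$. Every sequence of times tending to $+\infty$ has a subsequence along which either $\Re\eta/|\eta|\to0$, or $\eta\to\infty$ non-tangentially and hence $p(\eta)/\eta\to0$. So $\eta'/\eta\to0$ by \eqref{eq:speed2}, which gives \eqref{eq:rescale}.

For $\mu>1$ we use the classical rescaling of \cite{Valiron,Pom}. Put $g_n(w)=(h|_V)^{-1}(w+n)/x_n$. These maps take values in $\H$ and are eventually defined on each compact subset of $S$. By \eqref{eq:hyporbit}, their values $a_n/x_n$ at $w_0=h(a_0)$ stay in a compact subset of $\H$. Thus every subsequence has a further subsequence converging locally uniformly to some holomorphic $g\colon S\to\H$. Since $h\colon\H\to S$ does not increase hyperbolic distances, $d_\H(g(v),g(w))\geq d_S(v,w)$ for all $v,w\in S$. By the Schwarz--Pick Lemma, $g$ maps $S$ conformally onto $\H$. Also $g_n(w+1)=f(x_ng_n(w))/x_n$, so $g(w+1)=\mu g(w)$ by \eqref{eq:JWC}. Hence $g$ conjugates the real translations of $S$ to a one-parameter group of automorphisms of $\H$ with time-one map $\zeta\mapsto\mu\zeta$. The only such group is $\zeta\mapsto\mu^t\zeta$. So $g(w_0+t)/g(w_0)=\mu^t$ for every limit $g$, and \eqref{eq:rescale} follows.

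\emph{Quasi-geodesics.} By the Shadowing Lemma \cite[Section 6.3]{BCD}, a quasi-geodesic tending to $\tau$ stays within a bounded distance of a geodesic ray ending at $\tau$, so it is non-tangential. Conversely, let the orbit be non-tangential. For $t\in[k,k+1]$ the distance $d(\eta(t),a_k)$ is bounded by \eqref{eq:speed}. Hence \eqref{eq:speed2}, \eqref{eq:harnack}, \eqref{eq:SP} and Lemma~\ref{lm:angle} give
\[
\frac{|\eta'(t)|}{\Re\eta(t)}\leq C\,\frac{|p(a_k)|}{x_k}\leq C\,\frac{x_{k+1}-x_k}{x_k}\leq C\log\frac{x_{k+1}}{x_k},
\]
where the last step uses $1\leq x_{k+1}/x_k\leq C$. For integers $n<m$, the hyperbolic length of $\eta|_{[n,m]}$ is thus at most $C\log(x_m/x_n)\leq2C\,d(a_n,a_m)$. By \eqref{eq:speed}, passing to real endpoints costs only an additive constant.
\end{proof}

\section{Rates of convergence}\label{sec:rates}

Here we replace $h$ by a primitive of $1/p$, the standard first approximation to a solution of (K1). The point is that the errors along an orbit have a telescoping bound.

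\begin{proof}[Proof of Theorem~\ref{thm:D}]
Work in $\H$, and put $a_0=T(z)$, $a_n=f^n(a_0)$ and $x_n=\Re a_n$. The sequence $\{x_n\}$ is non-decreasing. By \eqref{eq:cayley} and \eqref{eq:harnack}, both inequalities of the theorem follow from
\begin{equation}\label{eq:goal}
n\leq C|a_n|^2 .
\end{equation}

Let $q=1/p$, so that $\Re q\geq0$, and let $F$ be the primitive of $q$ with $F(x_0)=0$. A point $\zeta$ of the segment $[a_n,a_{n+1}]$ satisfies $\Re\zeta\geq x_0$ and $d(\zeta,a_n)\leq d(a_0,a_1)$. So $|q'(\zeta)|\leq C\Re q(a_n)$ by \eqref{eq:SP}. Since $a_{n+1}-a_n=p(a_n)$, Taylor's formula gives
\[
|F(a_{n+1})-F(a_n)-1|\leq C\,|p(a_n)|^2\Re q(a_n)=C\Re p(a_n)=C(x_{n+1}-x_n).
\]
Summing, we obtain
\begin{equation}\label{eq:sum}
n\leq\Re F(a_n)-\Re F(a_0)+Cx_n .
\end{equation}
Because $\Re F'\geq0$, the function $\Re F$ is non-decreasing along horizontal lines. Hence $\Re F(a_n)\leq\Re F(b_n)$, where $b_n=|a_n|+i\Im a_n$. The segment $[x_0,b_n]$ lies in the convex set $\{\Re\zeta\geq x_0,\ |\Im\zeta|\leq\Re\zeta\}$. On this set $d(x_0,\zeta)\leq\frac12\log|\zeta|+C$, so $|q(\zeta)|\leq C|\zeta|$ by \eqref{eq:SP}. Integrating along the segment gives $|F(b_n)|\leq C|a_n|^2$. As $|a_n|\geq x_n\geq x_0>0$, inequality \eqref{eq:sum} now yields \eqref{eq:goal}.
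\end{proof}

\begin{rem}
Both estimates are sharp. For $f(z)=z+1/z$ in $\H$ and $a_0=1$, we have $a_{n+1}^2=a_n^2+2+a_n^{-2}$. Hence $a_n\sim\sqrt{2n}$ and $d(a_0,a_n)=\frac14\log n+O(1)$.
\end{rem}

\end{document}
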